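\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\sd}{sd}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\begin{document}

\title{Variation diminishing kernels on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A probability measure on the circle is variation diminishing if convolution with it never increases the number of sign changes of a periodic function. On the line, Schoenberg described such kernels by their Fourier transforms. The corresponding problem on the circle goes back to the 1959 work of Mairhuber, Schoenberg and Williamson. We characterise variation diminishing kernels on the circle in two ways: as limits of Green functions of differential operators which obey Rolle's theorem, and by explicit inequalities for the Fourier coefficients. If the coefficients decay subexponentially, their reciprocals are values of an entire function with asymptotically real zeroes. Finally, the Poisson kernel with radius $r$ is variation diminishing if and only if $r \le e^{-\pi}$.
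\end{abstract}

\maketitle

\section{Introduction}

Let $S(f)$ be the number of sign changes of a real function $f$ on the circle $\R/2\pi\Z$, counted cyclically. By a \emph{kernel} we mean a probability measure $\mu$ on the circle, and we write $\lambda(k) = \int e^{-ikx} \mu(dx)$. A kernel is \emph{variation diminishing} if $S(\mu * f) \le S(f)$ for every continuous $f$. Classical examples are the heat kernel~\cite{polya33} and the de la Vallée Poussin kernels~\cite{ps}.

On the line, Schoenberg~\cite{schoenberg} proved that variation diminishing kernels are the limits of Green functions of the operators $Q(\partial)$, where $\partial = d/dx$ and $Q$ is a polynomial with real zeroes. Equivalently, their Fourier transforms are $1/\Psi(i\xi)$, with $\Psi$ in the Laguerre--Pólya class. On the circle, Mairhuber, Schoenberg and Williamson~\cite{msw} related the property to nonnegativity of all determinants $\det(\Omega(x_i - y_j))$ of odd order, where $\Omega$ is the density of $\mu$; see also Chapter~9 in~\cite{karlin}. Kurth and Ruscheweyh~\cite{kr} simplified the condition of order three. To our knowledge, no counterpart of Schoenberg's theorem for the whole class has been found. Our purpose is to give one.

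We call a real polynomial $Q$ a \emph{Rolle polynomial} if $Q(0) = 1$ and $S(Q(\partial) f) \ge S(f)$ for every smooth periodic $f$.

\begin{theorem}\label{thm:main}
Let $\lambda(k)$, $k \in \Z$, be a bounded sequence with $\lambda(0) = 1$ and $\lambda(-k) = \overline{\lambda(k)}$. The following are equivalent:
\begin{enumerate}[label={\rm(\alph*)}]
\item $\lambda(k)$ are the Fourier coefficients of a variation diminishing kernel;
\item there are Rolle polynomials $Q_j$ such that $\lambda(k) = \lim_{j \to \infty} 1/Q_j(ik)$ for all $k$;
\item for some $d \in \{0, 1, \ldots, \infty\}$ we have $\lambda(k) \ne 0$ exactly when $|k| \le d$, and
\begin{equation}\label{eq:main}
 \sum_{k_0 < k_1 < \ldots < k_{2n}} \; \prod_{j < l} (k_l - k_j)^2 \prod_{j = 0}^{2n} \lambda(k_j) e^{i k_j x - t k_j^2} > 0
\end{equation}
for all $x \in \R$, $t > 0$ and integers $0 \le n \le d$.
\end{enumerate}
\end{theorem}

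The representation by an entire function extends to the circle under a restriction on the decay of $\lambda(k)$.

\begin{theorem}\label{thm:repr}
Let $\mu$ be a variation diminishing kernel.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $|\lambda(k)|^{1/k} \to 1$ as $k \to \infty$, then $\lambda(k) = 1/\Psi(ik)$, where $\Psi$ is a real entire function of order at most one which, for every $\eps > 0$, has finitely many zeroes with $|\Im z| \ge \eps |z|$.
\item If $\mu$ has no $C^\infty$ density, then $\lambda(k) = e^{ik\xi}/Q(ik)$ for some $\xi \in \R$ and some Rolle polynomial $Q$.
\end{enumerate}
\end{theorem}

Thus the non-smooth variation diminishing kernels are exactly the rotated Green functions of Rolle polynomials. In particular, each of them is analytic outside one point.

Our last result concerns the Poisson kernel $P_r(x) = \sum_k r^{|k|} e^{ikx}$, $0 < r < 1$. Kushpel'~\cite{kushpel} observed that it can increase the number of sign changes when $r = 1/7$.

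\begin{theorem}\label{thm:poisson}
The kernel $P_r$ is variation diminishing if and only if $r \le e^{-\pi}$.
\end{theorem}

In other words, a function harmonic in the unit disk and continuous in its closure has no more sign changes on the circle $|z| = e^{-\pi}$ than on the boundary, and this fails for every radius in $(e^{-\pi}, 1)$. The Poisson kernel has no representation as in Theorem~\ref{thm:repr}(a), so exponential decay cannot be allowed there in general.

\begin{remark}
The proof of Theorem~\ref{thm:repr} has parallels with the method of Kwaśnicki and Wszoła~\cite{kw}, which builds on~\cite{ks}. They recover a transform by Post's inversion formula, factorise the $n$th approximation using the polynomial which vanishes at the sign changes, and pass to the limit in an exponential representation. In our proof $\sin^{2n}(x/2) e^{-zx}$ plays a role similar to Post's weight. One difference is that our approximations can have non-real zeroes, which we control by a saddle point argument. Testing a multiplier on a function with one multiple zero is an idea of Jensen, Pólya and Schur. For algebraic polynomials, an interpolation theorem under a growth condition was proved in~\cite{bccg}.
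\end{remark}

\begin{remark}
Theorem~\ref{thm:main} is a complete characterisation, but unlike Schoenberg's theorem it does not list free parameters, and we do not describe Rolle polynomials by the location of their zeroes. The class is in fact much less rigid than on the line: see Section~\ref{sec:examples}. We also do not know the fastest decay under which the conclusion of Theorem~\ref{thm:repr}(a) holds.
\end{remark}

Section~\ref{sec:pre} collects auxiliary results. Theorems~\ref{thm:repr}, \ref{thm:main} and~\ref{thm:poisson} are proved in Sections~\ref{sec:repr}, \ref{sec:main} and~\ref{sec:poisson}, respectively. Section~\ref{sec:examples} contains examples.

\section{Preliminaries}\label{sec:pre}

\subsection{Sign changes}\label{sec:sign}

Densities and convolutions are taken with respect to $dx/2\pi$. The number $S(f)$ is even or infinite, and it is lower semicontinuous under pointwise convergence. Hence the class of variation diminishing kernels is closed under weak limits, as well as under convolutions and rotations. It suffices to test the property on smooth functions: we can replace $f$ by $(|f| - \eps)_+ \operatorname{sign} f$ and then mollify.

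If $\mu$ is variation diminishing, then
\begin{equation}\label{eq:mono}
 1 = \lambda(0) \ge |\lambda(1)| \ge |\lambda(2)| \ge \ldots
\end{equation}
Indeed, $f(x) = \cos kx + \eps \cos (k+1)x$ has $2k$ sign changes for small $\eps > 0$. If $|\lambda(k+1)| > |\lambda(k)|$, then $\mu^{*j} * f$ has $2k + 2$ sign changes for large $j$.

We say that a real distribution $\nu$ \emph{has at most $2n$ sign changes} if it is a limit of continuous functions $f$ with $S(f) \le 2n$. In this case $S(\Omega * \nu) \le 2n$ for every smooth variation diminishing density $\Omega$. We need two examples.
\begin{enumerate}[label=(\roman*)]
\item For $y = (y_0, \ldots, y_{2n})$ let $M(y)$ be the real span of the point masses $\delta_{y_j}$, where a point repeated $m$ times contributes derivatives of $\delta_{y_j}$ of orders less than $m$. Every $\nu \in M(y)$ has at most $2n$ sign changes, being a limit of measures carried by $2n + 1$ points.
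\item If $b$ is a continuous function without zeroes and $a_{2n} b \ge 0$, then $b + \sum_{j = 0}^{2n} a_j \delta_\pi^{(j)}$ has at most $2n$ sign changes. Indeed, we may assume that $a_{2n} \ne 0$ and replace the derivatives by differences on $2n + 1$ nearby points. Only $n$ of the resulting atoms have sign opposite to that of $b$, and we approximate each atom by a multiple of $b$ times a narrow tent function.
\end{enumerate}

\subsection{Rolle's theorem}\label{sec:rolle}

A linear differential operator $L$ of order $N$ is \emph{disconjugate} on a compact interval if every nonzero solution of $Lu = 0$ has fewer than $N$ zeroes there, counting multiplicities. By compactness, this property survives small perturbations of the lower order coefficients. By Pólya's mean value theorem, if $L$ is disconjugate and $f$ has $N + 1$ zeroes in the interval, then $Lf$ vanishes somewhere between the extreme ones; see~\cite{coppel,polya22}. The next proof uses knot insertion, as in~\cite{lr}.

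\begin{lemma}\label{lem:rolle}
Let $L = \partial^N + \ldots$ have smooth periodic coefficients and be disconjugate on every compact interval of length less than $2\pi$. If $f$ is smooth and periodic and $S(f) > N$, then $S(Lf) \ge S(f)$.
\end{lemma}

\begin{proof}
For $x_0 < \ldots < x_N < x_0 + 2\pi$ there is a nonzero functional $\Lambda f = \sum_j c_j f(x_j)$, unique up to a factor, which annihilates the solutions of $Lu = 0$, and all $c_j$ are nonzero. If $\Lambda f = 0$, then $f$ agrees with a solution at the $N + 1$ nodes, so $Lf$ vanishes in $[x_0, x_N]$. We can therefore normalise $\Lambda$ so that $\Lambda f = 1$ when $Lf = 1$. Then, for every $f$,
\begin{equation}\label{eq:mvt}
 \Lambda f = Lf(s) \quad \text{for some } s \in [x_0, x_N].
\end{equation}
The sign of $c_j$ is $(-1)^{N - j}$. For close equidistant nodes this follows by applying~\eqref{eq:mvt} to the Lagrange basis polynomials, and in general it follows by continuity.

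Given $N + 2$ nodes in an interval shorter than $2\pi$, the functionals on these nodes which annihilate all solutions form a plane. So the functional $\Lambda$ which omits an interior node is a combination of the two which omit an extreme node. The two coefficients are positive, as we see by looking at the extreme nodes, and their sum is $1$ by the normalisation.

To a set $X$ of more than $N$ points on the circle we assign the cyclic sequence $\Lambda_X f$ of values of $\Lambda f$ on all runs of $N + 1$ consecutive points. By the last paragraph, deleting a point of $X$ amounts to sampling the piecewise linear interpolant of this sequence at cyclically ordered points which do not depend on $f$. Thus, if $X \subseteq Y$, then $\Lambda_X f = A \Lambda_Y f$, where the matrix $A$ is stochastic and does not increase the number of cyclic sign changes.

Choose $X$ so that $f$ alternates in sign on $X$. Then $\Lambda_X f$ alternates too. If $Y$ is dense enough, then by~\eqref{eq:mvt} the vector $\Lambda_Y f$ is uniformly close to the vector $v$ of values of $Lf$ on $Y$. Hence $Av$ alternates, and so $S(Lf) \ge |X|$.
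\end{proof}

If $Q$ is a Rolle polynomial, then $Q(ik) \ne 0$, as we see by taking $f(x) = \cos kx$. The inverse of $Q(\partial)$ preserves the mean and does not increase $S$, so it is the convolution with a variation diminishing kernel, the \emph{Green function} of $Q$. This proves the implication (b)$\implies$(a) in Theorem~\ref{thm:main}.

By Lemma~\ref{lem:rolle} with $N = 1$, every polynomial with real zeroes and $Q(0) = 1$ is a Rolle polynomial. Passing to the limit, we find that the sequences $e^{-tk^2}$ and $1/\cosh(\tau k)$ correspond to variation diminishing kernels. For the first one, the heat kernel $g_t$, we also use Sturm's refinement: if $f$ is continuous and not identically zero, then $g_t * f$ has at most $S(f)$ zeroes, counting multiplicities. The reason is that a zero of order $m$ comes from $m$ simple zeroes at a slightly earlier time, as for the Hermite polynomial.

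\subsection{Determinants}

Let $a(-k) = \overline{a(k)}$, $a(0) = 1$ and $\Omega(x) = \sum_k a(k) e^{ikx}$. For a finite set $E \subseteq \Z$ we write $a(E) = \prod_{k \in E} a(k)$, and we let $\Delta(E)$ be the product of the positive differences of elements of $E$. Put $E_n = \{-n, \ldots, n\}$. For $|E| = 2n + 1$ and $x \in \R^{2n + 1}$, the Schur function
\[
 \chi_E(x) = \det(e^{ikx_j})_{k \in E} \big/ \det(e^{ikx_j})_{k \in E_n}
\]
is a trigonometric polynomial with nonnegative coefficients, so $|\chi_E| \le \chi_E(0) = \Delta(E)/\Delta(E_n)$. Define
\begin{equation}\label{eq:D}
 D_n(x, y) = \sum_{|E| = 2n + 1} a(E) \chi_E(x) \overline{\chi_E(y)} .
\end{equation}
This function is real and $D_n(x, y) = D_n(-y, -x)$. In the uniform norm, it depends continuously on $a$ with respect to the norm $\sum_k (1 + |k|)^{4n} |a(k)|$.

By the Cauchy--Binet formula, $D_n(x, y)$ is a positive multiple of
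\[
 \det(\Omega(x_j - y_l)) \Big/ \prod_{j < l} \sin \tfrac{x_l - x_j}{2} \sin \tfrac{y_l - y_j}{2} .
\]
Thus $D_n(x, y) \ne 0$ if and only if there is no nonzero $\nu \in M(y)$ such that $\Omega * \nu$ vanishes at $x_0, \ldots, x_{2n}$, counting multiplicities. The following fact is classical~\cite{msw}.

\begin{lemma}\label{lem:det}
Suppose that $\det(\Omega(x_j - y_l)) \ne 0$ for all odd orders up to $2n + 1$, whenever the points $x_j$ are distinct and the points $y_l$ are distinct. If $S(f) \le 2n$, then $S(\Omega * f) \le S(f)$.
\end{lemma}

\begin{proof}
Suppose that $S(f) = 2m < S(\Omega * f)$. Let $x_0, \ldots, x_{2m}$ be distinct zeroes of $\Omega * f$, and let $f$ change sign at $y_1, \ldots, y_{2m}$. As a function of $y_0$, the determinant of order $2m + 1$ vanishes only at $y_1, \ldots, y_{2m}$ and changes sign at each of them. It is also orthogonal to $f$. Hence $f = 0$, a contradiction.
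\end{proof}

Let $\ell_h$, $h \in E_n$, be the Lagrange basis polynomials for the nodes $E_n$. When $a(E_n) \ne 0$, we set
\[
 \sigma_n(a) = \sum_{|h| \le n < |p|} \ell_h(p)^2 \, |a(p)/a(h)| .
\]

\begin{lemma}\label{lem:dom}
If $\sigma_n(a) < \log 2$, then $D_n > 0$ everywhere.
\end{lemma}

\begin{proof}
We have $\chi_E(0) = \det(\ell_h(k))_{h \in E_n, k \in E}$. By the Cauchy--Binet formula and Hadamard's inequality,
\[
 \sum_E |a(E)| \chi_E(0)^2 = \det \Bigl( \sum_k |a(k)| \ell_h(k) \ell_{h'}(k) \Bigr) \le \prod_{h \in E_n} \sum_k |a(k)| \ell_h(k)^2 \le a(E_n) e^{\sigma_n(a)} .
\]
So the positive term $a(E_n)$ in~\eqref{eq:D} exceeds the sum of the moduli of all the others.
\end{proof}

For $0 \le h \le n < p$ we have
\begin{equation}\label{eq:lagr}
 |\ell_{\pm h}(\pm p)| \le |\ell_h(p)| = \frac{(p + n)!}{(h + n)! \, (p - n - 1)! \, (n - h)! \, (p - h)} \le (2p)^{p - h} ,
\end{equation}
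with any choice of signs. Since $p^2 - h^2 \ge p(p - h)$, the sequence $\gamma_t(k) = e^{-tk^2}$ satisfies
\begin{equation}\label{eq:gauss}
 \sigma_n(\gamma_t) \le 4 \sum_{p > n} \sum_{j = 1}^{p} (4 p^2 e^{-tp})^j < \infty , \qquad \lim_{n \to \infty} \sigma_n(\gamma_t) = 0 .
\end{equation}

\section{Fourier coefficients of variation diminishing kernels}\label{sec:repr}

\begin{proof}[Proof of Theorem~\ref{thm:repr}]
Under either assumption, \eqref{eq:mono} shows that $\lambda(k) \ne 0$ for all $k$. Let $\rho(n) = \lambda(n)/\lambda(n - 1)$, so that $0 < |\rho(n)| \le 1$ for $n \ge 1$. We write $\eps_n$ for a positive sequence which tends to zero and may change from line to line. There are five steps, and the assumption of part~(a) is in force in Steps~2--4.

\emph{Step 1.} Consider
\begin{align*}
 f_n(x) & = (2 \sin \tfrac{x}{2})^{2n} = \sum_{|k| \le n} (-1)^k \binom{2n}{n + k} e^{ikx} , &
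 J_n(x) & = \sum_{|k| \le n} (-1)^k \binom{2n}{n + k} \frac{e^{ikx}}{\lambda(k)} .
\end{align*}
Then $\mu * J_n = f_n$. The function $f_n$ is a limit of real trigonometric polynomials of degree $n$ with $2n$ sign changes, and their preimages under convolution with $\mu$ also have $2n$ sign changes. Hence all zeroes of $J_n$ are real:
\begin{equation}\label{eq:fact}
 e^{inx} J_n(x) = \frac{(-1)^n}{\lambda(n)} \prod_{l = 1}^{2n} (e^{ix} - \zeta_l) , \qquad |\zeta_l| = 1 .
\end{equation}
Let $n \ge 2$. Comparing coefficients, we get $\sum_l \zeta_l = 2n \rho(n)$ and $\sum_{j < l} \zeta_j \zeta_l = n (2n - 1) \rho(n) \rho(n - 1)$. Therefore
\begin{align*}
 \sum_l (\zeta_l - \rho(n))^2 & = 2n (2n - 1) \rho(n) (\rho(n) - \rho(n - 1)) , \\
 \sum_l |\zeta_l - \rho(n)|^2 & = 2n (1 - |\rho(n)|^2) .
\end{align*}
It follows that
\begin{equation}\label{eq:ratio}
 (2n - 1) \, |\rho(n)| \, |\rho(n) - \rho(n - 1)| \le 1 - |\rho(n)|^2 .
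\end{equation}
By~\eqref{eq:fact} and the inequality between the means, for complex $x$ we also have
\begin{equation}\label{eq:amgm}
 |e^{inx} J_n(x)| \le |\lambda(n)|^{-1} \bigl( 1 - |\rho(n)|^2 + |e^{ix} - \rho(n)|^2 \bigr)^n .
\end{equation}

\emph{Step 2.} We claim that $|\rho(n)| \to 1$. Suppose that $|\rho(n)| \le 1 - \eps$, where $0 < \eps < \frac12$. By~\eqref{eq:ratio}, for $k > n$ either $|\rho(k)| < \frac12$ or $|\rho(k)| \le |\rho(k - 1)| + 1/n$. Thus $|\rho(k)| \le 1 - \eps/2$ for $n \le k \le (1 + \eps/2) n$. Since $|\lambda(k)|^{1/k} \to 1$, this happens for finitely many $n$ only.

Using~\eqref{eq:ratio} again, we can write $\rho(n) = |\rho(n)| e^{i \xi_n}$ with real $\xi_n$ such that
\begin{equation}\label{eq:xi}
 n (\xi_n - \xi_{n - 1}) = O(1 - |\rho(n)|) = o(1) .
\end{equation}
By~\eqref{eq:amgm} in the disk $|x - \xi_n| \le 2/n$ and Cauchy's estimate,
\begin{equation}\label{eq:small}
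 |J_n(x)| + |J_n'(x)| \le \eps_n^{2n} \qquad \text{when } |x - \xi_n| \le 1/n .
\end{equation}

\emph{Step 3.} Our substitute for Post's approximation is
\[
 \Psi_n(z) = \int_{\xi_n}^{\xi_n + 2\pi} J_n(x) e^{-zx} dx \bigg/ \int_0^{2\pi} f_n(x) e^{-zx} dx .
\]
We have $f_n'' + n^2 f_n = 2n (2n - 1) f_{n - 1}$, and $J_n$ satisfies the same recurrence. Integration by parts shows that the denominator equals
\[
 \frac{(2n)! \, (1 - e^{-2\pi z})}{z \prod_{k = 1}^n (z^2 + k^2)} .
\]
Integrating the numerator term by term, we see that $e^{\xi_n z} \Psi_n(z)$ is a real polynomial. For $|k| \le n$, the number $\Psi_n(ik)$ is the ratio of the $k$th Fourier coefficients of $J_n$ and $f_n$, so it equals $1/\lambda(k)$.

The recurrence and integration by parts also give
\begin{multline*}
 \Psi_n(z) - \Psi_{n - 1}(z) = \frac{z \prod_{k = 1}^{n - 1} (z^2 + k^2)}{(2n - 2)!} \\
 \times \biggl( \frac{J_n'(\xi_n) + z J_n(\xi_n)}{2n (2n - 1)} \, e^{-\xi_n z} - \int_{\xi_{n - 1}}^{\xi_n} J_{n - 1}(x) e^{-zx} dx \biggr) .
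\end{multline*}
By~\eqref{eq:xi} and~\eqref{eq:small}, for large $n$ and every $c \in \R$,
\begin{equation}\label{eq:step}
 |e^{cz} (\Psi_n(z) - \Psi_{n - 1}(z))| \le \eps_n^{2n} (1 + |z|/n)^{2n} \, e^{(|\xi_n - c| + 1/n) |z|} .
\end{equation}
Since $\xi_n = o(\log n)$, for $c = 0$ and large $n$ the right-hand side is at most $e^{-n} e^{3|z|} n^{|z|}$. Hence $\Psi_n$ converges locally uniformly to a real entire function $\Psi$, with $\log^+ |\Psi(z)| = O(|z| \log |z|)$ at infinity and $\Psi(ik) = 1/\lambda(k)$.

\emph{Step 4.} Suppose that $\Psi$ has a sequence of zeroes $z \to \infty$ with $|\Im z| \ge \eps |z|$. Let $n = \lceil 2|z| \rceil$. Along a subsequence, $z/n \to w$, where $|w| = \frac12$ and $\Im w \ne 0$. For large $n$ and $m > n$ we have $|\xi_m - \xi_n| \le (m - n)/n$. Summing~\eqref{eq:step} over the indices $m > n$, with $c = \xi_n$, we get
\begin{equation}\label{eq:contra}
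 |e^{\xi_n z} \Psi_n(z)| = |e^{\xi_n z} (\Psi_n(z) - \Psi(z))| \le e^{-n}
\end{equation}
for large $n$. We will show that the left-hand side is in fact $e^{o(n)}$.

Write $\zeta_l = e^{i (\xi_n + 2 \theta_l)}$ and substitute $v = \cot \frac{x}{2}$. By~\eqref{eq:fact},
\[
 \frac{J_n(\xi_n + x)}{f_n(x)} = R_n(v) := \pm \frac{1}{|\lambda(n)|} \prod_{l = 1}^{2n} (\cos \theta_l - v \sin \theta_l) .
\]
Consequently $e^{\xi_n z} \Psi_n(z) = I(R_n)/I(1)$, where
\[
 I(R) = \int_{\R} \frac{R(v) e^{n \ph_n(v)}}{1 + v^2} \, dv , \qquad \ph_n(v) = \frac{2z}{n} \arctan v - \log(1 + v^2) .
\]
Both integrands are holomorphic in the strip $|\Im v| < 1$ and are $O(|v|^{-2})$ at infinity, so we may integrate over any horizontal line in this strip. Let $\ph$ be the limit of $\ph_n$. Then $\ph'(v) = 2 (w - v)/(1 + v^2)$, and $\Re(1 + v^2) > 0$ in the strip. Hence $\Re \ph''(w) < 0$, and $\Re \ph(w + y)$ strictly decreases as the real number $y$ moves away from $0$.

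We have $\sum_l \sin^2 \theta_l = n (1 - |\rho(n)|) = o(n)$, and so $\sum_l |\sin \theta_l| = o(n)$. This has two consequences. First,
\begin{equation}\label{eq:R}
 |R_n(v)| \le e^{o(n)} (1 + \eps_n |v|)^{2n} \qquad \text{for all } v .
\end{equation}
Second, in a small disk $U$ around $w$, away from $\R$, we have $\bigl| \log |\cos \theta - v \sin \theta| \bigr| \le C |\sin \theta|$ for all real $\theta$. Thus, up to a constant factor of modulus one, $R_n = e^{n \psi_n}$ in $U$, where $\psi_n$ is holomorphic and $\psi_n \to 0$ locally uniformly.

By Hurwitz's theorem, $\ph_n + \psi_n$ has a critical point $v_n \to w$. We integrate over the line $v = v_n + y$. Fix $\eta > 0$ so small that $\Re (\ph_n + \psi_n)''$ is at most a negative constant for $|y| \le \eta$ and large $n$. After scaling $y$ by $\sqrt{n}$, dominated convergence shows that this part of the integral is
\[
 e^{n (\ph_n + \psi_n)(v_n)} \, \frac{1 + o(1)}{1 + w^2} \sqrt{\frac{2\pi}{-n \ph''(w)}} .
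\]
For $|y| \ge \eta$ we use~\eqref{eq:R}, the monotonicity of $\Re \ph$ and the uniform bound $|e^{\ph_n(v)}| = O(y^{-2})$. They show that the rest of the integral is $O(e^{n (\Re \ph(w) - c)})$ for some $c > 0$. Hence $|I(R_n)| = e^{n \Re \ph(w) + o(n)}$. The same argument applies to $I(1)$. This contradicts~\eqref{eq:contra} and proves part~(a).

\emph{Step 5.} Suppose that $\mu$ has no $C^\infty$ density. Then, for some $C$ and infinitely many $n$,
\[
 \sum_{k = 1}^n (1 - |\rho(k)|) \le -\log |\lambda(n)| \le C \log n .
\]
So the sequence $\alpha(n) = (2n + 1)(1 - |\rho(n)|)$ has a finite lower limit $A$. Inequality~\eqref{eq:ratio} implies that
\[
 \alpha(n - 1) \le \alpha(n) + (1 - |\rho(n)|)^2 / |\rho(n)| .
\]
If $n$ is large and $\alpha(n) \le A + 2$, the last term is at most $(A + 2)^2 / n^2$, which is summable. We apply downward induction from arbitrarily large $n$ with $\alpha(n) \le A + 1$, and we find that $\alpha(n) \le A + 2$ for all large $n$.

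Thus $1 - |\rho(n)| = O(1/n)$, so $1/\lambda(k)$ grows at most polynomially and Steps~2 and~3 apply. By~\eqref{eq:xi}, $\xi_n$ has a limit $\xi$. Let $Q(z) = e^{\xi z} \Psi(z)$ and $0 < \eps < \frac14$. For $n$ larger than some $m$, the bound~\eqref{eq:step} with $c = \xi$ is at most
\[
 e^{\eps |z|} \bigl( (2\eps)^{2n} + (4 \eps |z|)^{2n} / (2n)! \bigr) .
\]
If $m$ is large, then also $e^{\xi z} \Psi_m(z) = O(e^{\eps |z|})$. Hence $Q(z) = O(e^{5 \eps |z|})$, and $Q$ has exponential type zero.

By a theorem of Pólya, an entire function of exponential type zero which is bounded on $\Z$ is constant; see Section~10.2 in~\cite{boas}. We subtract a Taylor polynomial from $Q(is)$, divide by a power of $s$, and conclude that $Q$ is a polynomial. Finally, $1/Q(ik)$ are the Fourier coefficients of a rotation of $\mu$, so $Q$ is a Rolle polynomial.
\end{proof}

\section{Hankel determinants and Green functions}\label{sec:main}

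The implication (b)$\implies$(a) in Theorem~\ref{thm:main} was shown in Section~\ref{sec:rolle}. Here we prove that (a) and~(c) are equivalent, and that (a) implies~(b).

Let $\Omega_t(x) = \sum_k \lambda(k) e^{ikx - tk^2}$, and let $D_n^t$ be the corresponding function~\eqref{eq:D}. The left-hand side of~\eqref{eq:main} equals $\Delta(E_n)^2 D_n^t((x, \ldots, x), 0)$.

\begin{lemma}\label{lem:strict}
Condition~{\rm(a)} implies that $D_n^t > 0$ everywhere whenever $t > 0$ and $\lambda(n) \ne 0$. In particular, {\rm(a)} implies~{\rm(c)}.
\end{lemma}

\begin{proof}
By~\eqref{eq:mono}, $\lambda(k) \ne 0$ for $|k| \le n$. A nonzero $\nu \in M(y)$ has a nonzero Fourier coefficient with $|k| \le n$, so $f = \Omega_{t/2} * \nu$ is not identically zero. By example~(i) in Section~\ref{sec:sign}, $S(f) \le 2n$. Hence $\Omega_t * \nu = g_{t/2} * f$ has at most $2n$ zeroes, counting multiplicities, and $D_n^t$ never vanishes. For large $t$ the term $E = E_n$ dominates in~\eqref{eq:D}, so by continuity the sign is positive.
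\end{proof}

On an interval, positivity of Wronskians of all orders implies total positivity; see Chapter~2 in~\cite{karlin}. On the circle, Wronskians of even order change sign, and we replace their positivity by a winding number. We call a $(2n + 1)$-dimensional space of smooth periodic functions a \emph{Chebyshev space} if its nonzero elements have at most $2n$ zeroes, counting multiplicities. The letter $W$ denotes the Wronskian.

\begin{lemma}\label{lem:wind}
Let $U$ be a Chebyshev space of dimension $2n - 1$, and put $Lf = W(U, f)/W(U)$. Suppose that $W(U, f_1, f_2)$ has no zeroes. Then $Lf_1 + i Lf_2$ has no zeroes, and every nontrivial real combination of $Lf_1$ and $Lf_2$ has exactly $2m$ zeroes, all simple, where $\pm m$ is the winding number of $Lf_1 + i Lf_2$. If $m = n$, then $U$, $f_1$ and $f_2$ span a Chebyshev space.
\end{lemma}

\begin{proof}
By Jacobi's identity, $W(Lf_1, Lf_2) = W(U, f_1, f_2)/W(U) \ne 0$. So $Lf_1 + i Lf_2$ does not vanish and its argument has a nonvanishing derivative. This gives the first assertion.

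Suppose that $m = n$ and that an element $f \notin U$ of the span has more than $2n$ zeroes. Their multiplicities are finite, because the Wronskian does not vanish, and their total number is even. By moving the multiple zeroes apart we get a function $\tilde{f}$, close to $f$ in $C^{2n}$, with $S(\tilde{f}) \ge 2n + 2$. The zeroes of $Lf$ are simple, so $S(L\tilde{f}) = 2n$. But $L$ has order $2n - 1$ and its solution space is $U$, so this contradicts Lemma~\ref{lem:rolle}.
\end{proof}

\begin{proof}[Proof of the implication {\rm(c)}$\implies${\rm(a)}]
We show by induction on $n \le d$ that $D_n^t$ has no zeroes. Equivalently, $V_t(y) = \Omega_t * M(y)$ is a Chebyshev space of dimension $2n + 1$ for all $t > 0$ and $y \in [0, 2\pi)^{2n + 1}$. For $n = 0$ this is~\eqref{eq:main}, which says that $\Omega_t > 0$.

Let $n \ge 1$. The space $V_t(y)$ is spanned by the divided differences of $s \mapsto \Omega_t(x - s)$ at the nodes $y_0, \ldots, y_j$, where $j = 0, \ldots, 2n$. These functions depend continuously on $(t, y)$. By the induction hypothesis, the first $2n - 1$ of them span a Chebyshev space $U$. We denote the last two by $f_1$ and $f_2$.

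First take $y = 0$. By~\eqref{eq:main}, $W(U, f_1, f_2)$ has no zeroes, and so the number $m$ in Lemma~\ref{lem:wind} does not depend on $t$. The function $W(U, f_1)$ is a nonzero multiple of the Hankel determinant
\[
 \det(\Omega_t^{(j + l)}(x))_{0 \le j, l < 2n} = \pm \sum_{|E| = 2n} \Delta(E)^2 \prod_{k \in E} \lambda(k) e^{ikx - tk^2} .
\]
As $t \to \infty$, the terms $E = E_n \setminus \{n\}$ and $E = E_n \setminus \{-n\}$ dominate. After normalisation the sum converges in $C^1$ to $\cos(nx + \theta)$ for some $\theta$. Hence $m = n$, and $V_t(0)$ is a Chebyshev space for every $t$.

We have shown that $D_n^t(x, 0) \ne 0$ for all $x$. By translation invariance and the symmetry $D_n^t(x, y) = D_n^t(-y, -x)$, we get $D_n^t((s, \ldots, s), y) \ne 0$ for all $s$ and $y$. Thus $W(U, f_1, f_2)$ has no zeroes for any $y$. By continuity in $y$ we again have $m = n$, and Lemma~\ref{lem:wind} completes the induction.

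By Lemma~\ref{lem:det}, $S(\Omega_t * f) \le S(f)$ whenever $S(f)$ is finite and at most $2d$. If $d$ is finite, we also have $S(\Omega_t * f) \le 2d$ for every $f$. So $\Omega_t$ is a variation diminishing kernel, and we let $t \to 0$.
\end{proof}

The last implication needs a supply of disconjugate operators.

\begin{lemma}\label{lem:disc}
Fix $m \ge 0$ and let $B(z) = z^M \prod_{k = 1}^m (z^2 + k^2)$. If $M$ is large enough, then $B(\partial)$ is disconjugate on $[0, 2\pi]$.
\end{lemma}

\begin{proof}
We may assume that $m \ge 1$. Suppose that $B(\partial) u = 0$ and that $u$ has zeroes $x_1, \ldots, x_{M + 2m}$ in $[0, 2\pi]$. The function $v = u^{(M)}$ lies in the fixed translation invariant space of solutions of $\prod_k (\partial^2 + k^2) v = 0$.

For $0 \le j < 2m$, the divided difference of $u$ at the first $M + j + 1$ zeroes vanishes. By the Hermite--Genocchi formula, $\mathbb{E} v^{(j)}(X_j) = 0$, where $X_j$ is a convex combination of these zeroes with weights uniformly distributed over the simplex. The variance of $X_j$ is at most $\pi^2/M$, and its mean is within $4 \pi m / M$ of $s = \mathbb{E} X_0$. Therefore
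\[
 \max_{j < 2m} |v^{(j)}(s)| \le C M^{-1/2} \max_{j \le 2m} \|v^{(j)}\|_\infty \le C' M^{-1/2} \max_{j < 2m} |v^{(j)}(s)| ,
\]
with constants depending only on $m$. For large $M$ this forces $v = 0$. Then $u$ is a polynomial of degree less than $M$, and so $u = 0$.
\end{proof}

\begin{proof}[Proof of the implication {\rm(a)}$\implies${\rm(b)}]
Fix $t > 0$, and let $d$ be as in~(c).

\emph{Step 1.} Let $a(k) = \lambda(k) e^{-tk^2}$ for $|k| \le m$ and $a(k) = 0$ otherwise. We choose $m$ so that $D_n > 0$ for this sequence and all $n \le m$. If $d$ is finite, we take $m = d$ and use Lemma~\ref{lem:strict}. If $d = \infty$, every large $m$ will do. Indeed, by~\eqref{eq:mono} we have $\sigma_n(a) \le \sigma_n(\gamma_t)$, so~\eqref{eq:gauss} and Lemma~\ref{lem:dom} cover the range $n_0 \le n \le m$, with $n_0$ independent of $m$. The finitely many $n < n_0$ are covered by Lemma~\ref{lem:strict} and continuity.

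\emph{Step 2.} Let $R$ be the real polynomial of degree at most $2m$ with $R(ik) = 1/\lambda(k)$ for $|k| \le m$. By~\eqref{eq:gauss}, we can fix $M \ge 1$ such that Lemma~\ref{lem:disc} applies and
\[
 2 \Bigl( \frac{n}{n + 1} \Bigr)^M \sigma_n(\gamma_t) < \log 2 \qquad \text{for all } n .
\]
Put $q = R + AB$, where $A$ is large, and $\tilde{a}(k) = e^{-tk^2}/q(ik)$. For large $A$ the operator $q(\partial)$ is disconjugate on $[0, 2\pi]$.

As $A \to \infty$, the ratio $q(ik)/(A B(ik))$ tends to $1$ uniformly in $|k| > m$. In particular $\tilde{a} \to a$, so for large $A$ the sequence $\tilde{a}$ has $D_n > 0$ for $n \le m$. Moreover, for large $A$, all $n > m$ and $|h| \le n < |p|$,
\[
 \frac{|q(ih)|}{|q(ip)|} \le \frac{2 |B(in)|}{|B(i(n + 1))|} \le 2 \Bigl( \frac{n}{n + 1} \Bigr)^M .
\]
Thus $\sigma_n(\tilde{a}) < \log 2$ for $n > m$. We conclude that $\tilde{a}$ has $D_n > 0$ for every $n$.

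\emph{Step 3.} Let $N = \deg q$ and $Q(z) = q(z) (1 - tz^2/j)^j$, so that $Q(0) = 1$. As $j \to \infty$, the sequence $1/Q(ik)$ converges to $\tilde{a}(k)$ in every polynomially weighted $\ell^1$ norm. We fix $j$ such that it has $D_n > 0$ for $n \le N$.

We claim that $Q$ is a Rolle polynomial. Let $g = Q(\partial) f$. If $S(f) > N$, then $S(g) \ge S(f)$ by Lemma~\ref{lem:rolle}, applied to $q(\partial)$ and to the first order factors. If $S(f) \le N$ and $S(g) < S(f)$, then Lemma~\ref{lem:det} for the sequence $1/Q(ik)$ gives $S(f) \le S(g)$, a contradiction. This proves the claim.

Finally, $1/Q(ik) = \lambda(k) (1 + tk^2/j)^{-j}$ for $|k| \le m$, and $|1/Q(ik)| \le |1/q(ik)|$ for $|k| > m$. We obtain~(b) by letting $t \to 0$, with $m \to d$ and with $A$ large enough at each stage.
\end{proof}

\section{The Poisson kernel}\label{sec:poisson}

We use standard properties of Jacobi's elliptic functions; see Chapters~21 and~22 in~\cite{ww}. Let $\kappa$, $\kappa'$ be the moduli and $K$, $K'$ the quarter periods which correspond to the nome $r$. Thus $r = e^{-\tau}$ with $\tau = \pi K'/K$, and
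\begin{equation}\label{eq:modulus}
 \frac{\kappa}{\kappa'} = 4 \sqrt{r} \prod_{j \ge 1} \biggl( \frac{1 + r^{2j}}{1 - r^{2j - 1}} \biggr)^4 .
\end{equation}
This ratio increases with $r$, and it equals $1$ when $K = K'$, that is, when $r = e^{-\pi}$. Both halves of the proof compare $P_r$ with the kernel with coefficients $1/\cosh(\tau k)$. The quotient $\Theta$ below is suggested by Frobenius's formula for elliptic Cauchy determinants.

\begin{proof}[Proof of Theorem~\ref{thm:poisson} for $r \le e^{-\pi}$]
We use the variable $w = e^{ix}$, in which
\[
 P_r(w) = \frac{1}{1 - rw} - \frac{1}{1 - w/r} ,
\]
and we write $\|\cdot\|$ for the maximum norm on $|w| = 1$. Let $N = 2n + 1$, and let $x_1, \ldots, x_N$ and $y_1, \ldots, y_N$ be two systems of distinct points of the unit circle. Suppose that $u(w) = \sum_j c_j P_r(w/y_j)$ vanishes at all points $x_j$. We show that $u = 0$. Then all $c_j$ vanish, since the summands have distinct poles, and Lemma~\ref{lem:det} gives the result.

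We have $P_r(rw) + P_r(w/r) = P_{r^2}(w)$ and $P_{r^2} = P_r * P_r$. So on the unit circle the rational function
\[
 v(w) = u(rw) + u(w/r)
\]
coincides with $P_r * u$. In particular, $\|v\| \le \|u\|$.

Let $\theta(w) = \prod_{j \ge 0} (1 - r^{2j} w)(1 - r^{2j + 2}/w)$, so that $\theta(r^2 w) = -\theta(w)/w$, and put
\[
 \Theta(w) = \prod_{j = 1}^N \frac{\theta(w/x_j)}{\theta(rw/y_j)} .
\]
Then $\Theta(r^2 w) = \omega r^N \Theta(w)$ with $|\omega| = 1$. In the annulus $r \le |w| \le 1/r$, the zeroes of $\Theta$ are the points $x_j$ and its poles are the points $r^{\pm 1} y_j$, and all of them are simple. Hence $h = u/\Theta$ is holomorphic in the closed annulus, and
\[
 \omega r^N h(rw) + h(w/r) = b(w) := v(w)/\Theta(w/r) \qquad \text{for } |w| = 1 .
\]
For the Laurent coefficients this reads $(\omega r^{N + k} + r^{-k}) h_k = b_k$. Because $N$ is odd, the exponents $N + k$ and $-k$ are different. As $k$ runs over $\Z$, the smaller one takes each of the values $n, n - 1, n - 2, \ldots$ twice. Therefore
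\[
 \|h\| \le \sum_k |h_k| \le \frac{2 r^{-n}}{(1 - r)^2} \, \|b\| .
\]

For $|w| = 1$ we have $|\theta(w)| \le \theta(-1)$ and $r |\theta(w/r)| = |\theta(rw)| \ge \theta(r)$. With $\beta = \theta(-1)/\theta(r)$, this gives $\|\Theta\| \le \beta^N$ and $\|b\| \le (r \beta)^N \|v\|$. By~\eqref{eq:modulus}, $\sqrt{r} \beta^2 = \kappa/\kappa' \le 1$. Altogether,
\[
 \|u\| \le \frac{2 \sqrt{r}}{(1 - r)^2} \Bigl( \frac{\kappa}{\kappa'} \Bigr)^N \|v\| \le \frac{1}{2} \, \|u\| ,
\]
and so $u = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poisson} for $r > e^{-\pi}$]
Now $\kappa > \kappa'$. We return to the variable $x$ and write $\sn x$ for $\sn(Kx/\pi, \kappa)$, and similarly for $\cn$, $\dn$ and $\sd = \sn/\dn$. With this scaling,
\[
 \sn x = \frac{\pi}{\kappa K} \sum_{j \ge 0} \frac{\sin (j + \frac12) x}{\sinh (j + \frac12) \tau} , \qquad \sd(x \pm i\tau) = \frac{\pm i}{\kappa \cn x} , \qquad \sd \pi = \frac{1}{\kappa'} .
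\]

\emph{Step 1.} Let $N = 2n + 1$ with $n$ odd. We expand $\cn^N x = \sum_{j \ge 0} c_j \cos (j + \frac12) x$ and define
\[
 h(x) = \sum_{j \ge 0} \frac{c_j \sin (j + \frac12) x}{2 \sinh (j + \frac12) \tau} , \qquad u(x) = h(x) \sd^N x .
\]
Since $\cn$ is holomorphic for $|\Im x| < \tau$, the function $h$ is holomorphic for $|\Im x| < 2\tau$. It satisfies $h(x + i\tau) - h(x - i\tau) = i \cn^N x$. The function $u$ is real and $2\pi$-periodic, it has a zero of order at least $2n + 2$ at $0$, and
\begin{equation}\label{eq:const}
 u(x + i\tau) + u(x - i\tau) = i^{N + 1} \kappa^{-N} = \kappa^{-N} .
\end{equation}
Modulo $2\pi$, its only singularities in $|\Im x| \le \tau$ are poles of order at most $N$ at $\pi \pm i\tau$.

Let $\nu$ be the distributional limit of $u(x + is) + u(x - is)$ as $s$ increases to $\tau$. By~\eqref{eq:const}, $\nu - \kappa^{-N}$ is the difference of the two boundary values of the meromorphic function $u(x + i\tau)$ on the real axis. Thus, with real $a_j$,
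\[
 \nu = \kappa^{-N} + \sum_{j = 0}^{2n} a_j \delta_\pi^{(j)} , \qquad \hat{\nu}(k) = (r^k + r^{-k}) \hat{u}(k) .
\]
The second identity implies that $u = P_r * (\nu - P_r * u)$.

\emph{Step 2.} We claim that $P_r * u > \kappa^{-N}$ everywhere if $N$ is large. By the Fourier series of $\sn$ and the addition formula, for $0 \le x \le 2\pi$,
\[
 h(x) = \frac{\kappa K}{2\pi^2} \int_{-\pi}^{\pi} \cn^N y \, \sn(x - y) \, dy = \frac{\kappa K}{2\pi^2} \int_{-\pi}^{\pi} \frac{\sn x \, \cn^{N + 1} y \, \dn y}{1 - \kappa^2 \sn^2 x \sn^2 y} \, dy \ge \frac{c \sn x}{\sqrt{N}} ,
\]
with $c > 0$ independent of $N$. So $u \ge 0$. Integrating over $|x - \pi| \le 1/N$, we see that the mean of $u$ is at least $c' N^{-3/2} (\kappa')^{-N}$. Since $P_r \ge (1 - r)/(1 + r)$ and $\kappa > \kappa'$, the claim follows. We fix such an $N$.

\emph{Step 3.} We subtract from $u$ the polynomial in $\sin x$, of degree at most $2n + 1$, which interpolates $u$ at $2n + 2$ points close to $0$. This polynomial is as small as we wish, because $u$ vanishes to order $2n + 2$ at $0$. Then we add another small polynomial of the same kind, with alternating signs at these points. We obtain a function $\tilde{u}$ with $S(\tilde{u}) \ge 2n + 2$.

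The distribution $\tilde{\nu}$ which corresponds to $\tilde{u}$ has the same singular part as $\nu$. Its regular part $b$ is uniformly close to $\kappa^{-N}$, so we may assume that $0 < b < P_r * \tilde{u}$.

The function $2 \tilde{u}$ is the convolution of $\tilde{\nu}$ with the variation diminishing kernel with coefficients $1/\cosh(\tau k)$. By example~(ii) in Section~\ref{sec:sign}, this forces $a_{2n} < 0$. The regular part of $\tilde{\nu} - P_r * \tilde{u}$ is negative, so by the same example this distribution has at most $2n$ sign changes. Its convolution with $P_r$ is $\tilde{u}$. Hence $P_r$ is not variation diminishing.
\end{proof}

\section{Examples}\label{sec:examples}

Rapid decay alone makes a kernel variation diminishing, whatever the arguments of its coefficients are. Namely, it suffices that $\lambda(0) = 1$, $\lambda(-k) = \overline{\lambda(k)}$ and
\[
 |\lambda(k)| \le \frac{c}{k^2} \, |\lambda(k - 1)| \quad \text{for } k \ge 1 , \qquad c = \tfrac{1}{30} .
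\]
To see this, let $0 \le h \le n < p$, $j = p - n - 1$ and $l = n - h$. The product $\prod_{k = h + 1}^p (k + n)/k$ is at most $2^{j + 1} 4^l$, because its factors with $k \le n$ are the $l$ smallest of $n$ numbers whose product is $\binom{2n}{n} \le 4^n$. So, if $\lambda(n) \ne 0$, then~\eqref{eq:lagr} gives
\[
 \sigma_n(\lambda) \le 16 c \sum_{j, l \ge 0} \frac{(4c)^j (16c)^l}{(j! \, l! \, (j + l + 1))^2} \le 16 c \Bigl( 1 + \frac{e^{20c} - 1}{4} \Bigr) < \log 2 .
\]
Lemma~\ref{lem:dom} now yields condition~(c) of Theorem~\ref{thm:main}.

The zeroes of Rolle polynomials are not confined to any horizontal strip. Indeed, the polynomials constructed in Section~\ref{sec:main} have zeroes close to $\pm i, \ldots, \pm im$, and $m$ is arbitrary.

Finally, the Poisson kernel has no representation as in Theorem~\ref{thm:repr}(a). Suppose that it has one. Then $F(s) = \Psi(is) \Psi(-is)$ is an even entire function of finite order, with $F(k) = e^{2\tau k}$ for integers $k \ge 0$. Fix $\alpha \in (0, \pi/2)$. Far out in the sector $|\arg s| \le \alpha$, the function $G(s) = \log F(s) - 2\tau s$ is holomorphic and vanishes at the integers, and by the Borel--Carathéodory inequality it grows at most polynomially. By the Phragmén--Lindelöf theorem in a translate of this sector,
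\[
 G(s) e^{\pi s \tan \alpha} / \sin(\pi s)
\]
also grows at most polynomially. Since $\alpha$ is arbitrary, $G$ decays faster than any exponential along every ray $|\arg s| = \text{const} < \pi/2$. Hence $F(s) - 2 \cosh(2\tau s)$ tends to zero along every ray from the origin other than the two imaginary ones. This function has finite order, so it vanishes identically by the Phragmén--Lindelöf theorem. This contradicts $F(0) = 1$.

\end{document}
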